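\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Mean ergodic composition operators and tori]{Mean ergodic composition operators on spaces of smooth functions and a characterization of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi$ be a surjective smooth self-map of a closed connected manifold $M$ such that the Ces\`aro means of $(f\circ\psi^m)_m$ converge in $C^\infty(M)$ to a constant for every smooth $f$. We prove that $M$ is diffeomorphic to a torus and that suitable smooth conjugates of $\psi$ converge to an irrational translation. If the translation vector is Diophantine, the composition operator $C_\psi$ is power bounded. Every other irrational vector arises from a mean ergodic composition operator which is not power bounded. In particular, the two notions differ for composition operators on $C^\infty(X)$ for suitable open $X\subseteq\R^d$, $d\geq2$.
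\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the question of what mean ergodicity of a composition operator $C_\psi(f)=f\circ\psi$ on a space of smooth functions says about the symbol $\psi$, and of whether it implies power boundedness.

An operator $T$ on a locally convex space is power bounded if its iterates are equicontinuous, and it is mean ergodic if the Ces\`aro means
$$A_n=\frac1n\sum_{m=0}^{n-1}T^m$$
converge pointwise. On Fr\'echet--Montel spaces the first property implies the second \cite{ABR}. For composition operators the converse was proved by Bonet and Doma\'nski on spaces of holomorphic and of real analytic functions \cite{BD1,BD2}. Kalmes \cite{Kalmes} proved it on a large class of spaces carrying the compact-open topology, kernels of elliptic operators among them, where both properties amount to $\psi$ having stable orbits. For the $C^\infty$-topology, \cite{Kalmes} treats topologizability and power boundedness but not mean ergodicity. The latter has since been studied over subsets of the real line in \cite{AJM,KS}; see \cite{AJK,FGJ} for the Schwartz space.

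On a closed connected manifold $M$ the question also belongs to smooth dynamics. Uniform convergence of all averages $A_nf$ to constants means that $\psi$ is uniquely ergodic. By Fathi and Herman \cite{FH}, minimal diffeomorphisms with this property exist whenever $M$ has a locally free circle action, for instance on odd spheres. Two stronger forms of unique ergodicity have been proposed as characterizations of tori. One is smooth solvability of the cohomological equation, the subject of the conjectures of Greenfield--Wallach and Katok; see \cite{FFR,Forni,RH} for results in special cases. The other is uniqueness of the invariant distribution, proposed by Forni \cite{Forni} and shown to be insufficient by Avila, Fayad and Kocsard \cite{AFK}. Convergence of the averages to constants in $C^\infty(M)$ implies Forni's condition, and it holds for every irrational translation.

Our main result is that this convergence does characterize tori, in every dimension. If $\psi$ is surjective, $C_\psi$ is mean ergodic on $C^\infty(M)$, and all invariant smooth functions are constant, then $M$ is diffeomorphic to $\T^d$ and smooth conjugates of $\psi$ converge to an irrational translation $R_\rho$ (see Theorem \ref{main} and Corollary \ref{tori}). Nothing is assumed about the topology of $M$, about an invariant volume, or about the loss of derivatives. Operators with non-constant invariant functions are not classified here.

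In section \ref{means} we derive estimates for the Ces\`aro means and fix an asymptotic language. In section \ref{scales} we show that an orbit moves on at most $d+1$ essentially different time scales. In section \ref{fibrations} approximate eigenfunctions for these scales are used to write $M$ as an iterated fibration over tori. The models for this step are the Halmos--von Neumann theorem and Furstenberg's towers \cite{Furstenberg}, although no exact eigenfunctions are at our disposal. Section \ref{rotation} deals with rotation numbers, and the main theorem is proved in section \ref{characterization}. There we compare the growth of $\psi^n$ with word length in the fundamental group, an idea found in \cite{Polterovich}, and we straighten the Albanese map, as is done for cohomology free flows in \cite{RH}.

In section \ref{power} we show that, for a given $\rho$, mean ergodicity forces power boundedness precisely when $\rho$ is Diophantine (see Theorem \ref{dichotomy}). Hence the equivalence obtained in \cite{Kalmes} for the compact-open topology fails on $C^\infty(X)$ (see Corollary \ref{open sets}). The examples use the method of Anosov and Katok \cite{AK} with polynomial bounds on the conjugacies, as in \cite{FS}.\\

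Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\geq1$ and $\|\cdot\|_r$ is the $C^r$-norm. We write $\T=\R/\Z$, $e(t)=\exp(2\pi it)$, and $|t|_\T$ for the distance from $t$ to $\Z$. Arguments of complex numbers are taken in $\T$. For $\rho\in\T^d$ let $R_\rho(x)=x+\rho$. We call $\rho$ \emph{irrational} if $|\langle a,\rho\rangle|_\T>0$ for all $a\in\Z^d\setminus\{0\}$, and \emph{Diophantine} if $|\langle a,\rho\rangle|_\T\geq c|a|^{-K}$ for all these $a$ and some $c,K>0$. We freely use the interpolation inequality $\|f\|_r\leq C\|f\|_0^{1-r/R}\|f\|_R^{r/R}$. We also use the \emph{entropy bound} of \cite{KT}: a subset of the unit ball of $C^R(M)$ which is $\eta$-separated for $\|\cdot\|_0$ has at most $\exp(C\eta^{-d/R})$ elements.

\section{Estimates for Ces\`aro means of smooth functions}\label{means}

\textbf{General assumption.} In sections \ref{means} to \ref{characterization}, $\psi:M\to M$ is smooth and surjective, $T=C_\psi$, and for every $f\in C^\infty(M)$ the sequence $(A_nf)_n$ converges in $C^\infty(M)$ to a constant $\mu(f)$.

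Then $\mu$ is the only invariant probability measure. By the Arzel\`a--Ascoli Theorem, $\|A_nf-\mu(f)\|_0\to0$ uniformly for $\|f\|_1\leq1$.

\begin{proposition}\label{windows}
The map $\psi$ is a diffeomorphism. For all $r\in\N_0$ and $\varepsilon>0$ there are $s,C$ such that
$$\forall\,a\in\Z,\ n\in\N,\ f\in C^\infty(M):\quad\|T^aA_nf\|_r\leq C(1+|a|/n)^\varepsilon\|f\|_s.$$
\end{proposition}

\begin{proof}
Let $R=r+3d$. By the Banach--Steinhaus Theorem there are $s,C$ with $\|A_nf\|_R\leq C\|f\|_s$ for all $n$. Let $\|f\|_s\leq1$, $g=A_nf$, and $U=T^n$. Since $U^jg=(j+1)A_{(j+1)n}f-jA_{jn}f$, the $2^k$ sums $\sum_{j\in J}U^jg$, $J\subseteq\{0,\dots,k-1\}$, have $C^R$-norm at most $Ck^2$. By the entropy bound two of them are close:
$$\Big\|\sum_{j<k}c_jU^jg\Big\|_0\leq Ck^{2-R/d}$$
with $c_j\in\{0,\pm1\}$ not all zero. As $\psi$ is onto, $U$ is an isometry for $\|\cdot\|_0$. Cancelling the lowest power of $U$ which occurs, we get $h_k$ with $\|g-Uh_k\|_0\leq Ck^{2-R/d}$ and $\|h_k\|_R\leq Ck^2$. Interpolation gives $\|h_{2k}-h_k\|_r\leq C/k$. So $(h_{2^l})_l$ converges to a function $h$ with $T^nh=A_nf$ and $\|h\|_r\leq C$. Since $T$ is injective, $h$ does not depend on $r$.

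For $n=1$ this says that every smooth function factors smoothly through $\psi$. Thus $\psi$ is an injective immersion, hence a diffeomorphism, and $\|T^{-n}A_nf\|_r\leq C\|f\|_s$. Now $nT^aA_n$ is a sum or a difference of two operators of the form $mA_m$ or $mT^{-m}A_m$ with $m\leq|a|+n$. This proves the estimate for $\varepsilon=1$. Interpolation with $\|T^aA_nf\|_0\leq\|f\|_0$ gives it in general.
\end{proof}

Taking $n=1$, we see that every derivative of $\psi^a$ is $O(|a|^\varepsilon)$ for every $\varepsilon>0$. The next result will allow us to add up arbitrarily many small changes of the means.

\begin{proposition}\label{summable}
There are $s,C$ such that for $\|f\|_s\leq1$, $n\in\N$, and $0<\delta\leq1$
$$\sum_{j=0}^\infty\min\{\delta,\|A_{2^{j+1}n}f-A_{2^jn}f\|_0\}\leq C\delta^{1/2}.$$
\end{proposition}

\begin{proof}
Let $B_j=A_{2^jn}$ and $g_j=(B_{j+1}-B_j)f$. For suitable $s$ we have $\|g_j\|_{5d}\leq C$. On $C(M)$,
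\begin{equation}\label{absorb}
\|A_LA_N-A_N\|\leq(L-1)/N.
\end{equation}
Hence $\|B_ig_j-g_j\|_0\leq2\cdot2^{i-j}$ for $i\leq j$, and $\|B_ig_j\|_0\leq3\cdot2^{j-i}$ for $i>j$.

Let $0<t\leq1$ and $L\in\N$. Let $J$ be a finite set of indices $j\geq L$ with $\|g_j\|_0\geq t$ and with mutual distances at least $2L$. For $G=\sum_{j\in J}c_jg_j$ with $c_j\in\{0,\pm1\}$ and for $j\in J$ we obtain
$$\|(B_{j-L}-B_{j+L})G-c_jg_j\|_0\leq C2^{-L}.$$
Choose $L=O(\log(2/t))$ with $C2^{-L}\leq t/2$. Then the $2^{|J|}$ subsums of $\sum_Jg_j$ are $t/4$-separated, and the entropy bound gives $|J|\leq C(|J|/t)^{1/5}$. So at most $Ct^{-1/4}\log(2/t)\leq Ct^{-1/2}$ indices satisfy $\|g_j\|_0\geq t$. Integration over $0<t<\delta$ finishes the proof.
\end{proof}

The following language, adapted from generalized functions \cite{Colombeau} and nonstandard analysis, replaces long hierarchies of constants.

\begin{definition}
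Fix a free ultrafilter on $\N$ and let $V$ denote the variable in $\N$. Until the end of section \ref{characterization}, numbers, times, points, sets and functions may depend on $V$, and a relation is said to hold if it holds for all $V$ in some member of the ultrafilter. The objects $M,\psi,\mu$, the constants $C,c,\varepsilon>0$, and orders of derivatives are \emph{fixed}, i.e.\ independent of $V$. Times are rounded up to integers.
\begin{enumerate}
\item[i)] A number $a$ is \emph{moderate} if $|a|\leq V^\varepsilon$ for every $\varepsilon$, and \emph{negligible} if $|a|\leq V^{-c}$ for some $c$. It is \emph{appreciable} if it is not negligible, i.e.\ if $1/a$ is moderate. A smooth function or map is \emph{moderate} if each of its $C^r$-norms is moderate.
\item[ii)] For $a\geq 0$, $b>0$ we write $a\lesssim b$ if $a/b$ is moderate, $a\prec b$ if $a/b$ is negligible, and $a\asymp b$ if $a\lesssim b\lesssim a$. The $\asymp$-classes of positive integers are called \emph{scales}. They are totally ordered by $\prec$.
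\item[iii)] For numbers, points, or functions, $x\approx y$ means that their (uniform) distance is negligible. A point is \emph{near} a set if its distance from the set is negligible. For probability measures, $\nu\approx\nu'$ means $\nu(f)\approx\nu'(f)$ for all moderate $f$. By mollification, this holds if and only if $\mathfrak d(\nu,\nu')=\sup_{\|f\|_1\leq1}|\nu(f)-\nu'(f)|$ is negligible.
\end{enumerate}
\end{definition}

\begin{remark}\label{rules}
The following rules will mostly be used without reference.
\begin{enumerate}
\item[i)] If a quantity is moderate (negligible) for every choice of a parameter from a given set, then so is its supremum over that set. Indeed, we may choose an almost maximizing parameter for each $V$.
\item[ii)] Countably many moderate numbers $a_j$ have a common moderate bound. Take $V^{1/J}$, where $J\leq V$ is maximal with $|a_1|,\dots,|a_J|\leq V^{1/J}$.
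\item[iii)] Consider an inequality depending on $\eta\in(0,1]$. If it holds for all negligible $\eta$, it holds for all $\eta$ below some appreciable number. If it holds for all appreciable $\eta$, it holds for all $\eta$ above some negligible number. To see this, consider for each $V$ the infimum, respectively the supremum, of the exceptions.
\item[iv)] By interpolation, a moderate $f$ with $f\approx0$ has negligible $C^r$-norms. Cut-off functions between sets at appreciable distance can be chosen moderate. Moderately many balls of a given appreciable radius cover $M$.
\item[v)] By Proposition \ref{windows}, $T^aA_nf$ is moderate whenever $f$ is moderate and $|a|\leq nV^C$. In particular, $\psi^a$ is moderate for $|a|\leq V^C$. There is no restriction on the size of $n$.
\end{enumerate}
\end{remark}

\section{Time scales of orbits}\label{scales}

\begin{definition}
For $y\in M$ let $O_n(y)=\{\psi^m(y);\,0\leq m\leq n\}$ and $\nu_{n,y}(f)=A_nf(y)$. A moderate function $f$ is \emph{$n$-slow} if $\|Tf-f\|_0\lesssim1/n$. The point $y$ is \emph{active at $n$} if some $n$-slow function has appreciable oscillation on $O_n(y)$.
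\end{definition}

If $f$ is moderate, $A_nf$ is $n$-slow. If $f$ is $n$-slow and $|a|\leq nV^C$, then
\begin{equation}\label{transport}
T^af\approx T^aA_{\lceil n/V\rceil}f,\quad\text{and the latter function is $n$-slow.}
\end{equation}

\begin{proposition}\label{activity}
Let $y\in M$.
\begin{enumerate}
\item[a)] Activity of $y$ at $n$ depends only on the scale of $n$. For $|a|\leq nV^C$ it is equivalent to activity of $\psi^a(y)$ at $n$.
\item[b)] If $y$ is not active at any time in $[n,n']$, then $\nu_{n,y}\approx\nu_{n',y}$.
\item[c)] If $f\geq0$ is moderate and $A_nf(y)$ is appreciable, then $A_Nf(y)$ is appreciable for $n\leq N\leq nV$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) The second assertion follows from \eqref{transport}. It implies the first, since for $n'\asymp n$ the set $O_{n'}(y)$ is covered by a chain of moderately many sets $O_n(\psi^a(y))$.

b) Let $f$ be moderate and assume first that $n'\leq2n$. For appreciable $\eta\leq1$ the function $A_{\lceil\eta n\rceil}f$ is $n$-slow, so it has negligible oscillation on $O_{n'}(y)$. By \eqref{absorb}, $|A_nf(y)-A_{n'}f(y)|$ is at most $2\eta\|f\|_0$ plus a negligible number. As $\eta$ is arbitrary, the difference is negligible.

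In general, the differences $A_{2^{j+1}n}f(y)-A_{2^jn}f(y)$ with $2^{j+1}n\leq n'$ therefore have a common negligible bound. Their sum is negligible by Proposition \ref{summable}.

c) Let $g=A_nf$. By \eqref{transport} there is an appreciable $\eta$ such that all $T^ag$, $|a|\leq N$, oscillate by at most $g(y)/2$ on sets of diameter $\eta$. One such set contains $\psi^j(y)$ for all $j$ in some $J\subseteq[0,N)$ with $|J|/N$ appreciable. With $j_0=\min J$ we get $g(\psi^{j-j_0}(y))\geq g(y)/2$ for $j\in J$. So $A_Ng(y)$ is appreciable. The claim follows because $A_Ng\leq2A_{2N}f$, and $A_Nf\leq2A_{N'}f$ for $N\leq N'\leq2N$.
\end{proof}

Each active scale adds a dimension to the orbit. This is the idea behind the next result.

\begin{proposition}\label{few}
Every point is active at no more than $d$ scales $\succ1$.
\end{proposition}

\begin{proof}
Call a moderate $w:M\to[0,1]$ \emph{$k$-thin at $n$} if there is a moderate $\Lambda$ such that $\sup A_n(w1_B)\leq\Lambda\eta^k$ for every ball $B$ of appreciable radius $\eta$. Then $w$ is $k$-thin at all later times, with constant $2\Lambda$. If $k=d+1$, covering $M$ gives $A_nw\leq C\Lambda\eta$ for all appreciable $\eta\leq 1$, so that $A_nw\approx0$.

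Assume that $y$ is active at $t_1,\dots,t_{d+1}$, where $1=t_0\prec t_1\prec\dots\prec t_{d+1}$. We reach a contradiction by constructing, for $0\leq k\leq d+1$, a time $n_k\leq t_k$ and a function $w_k$ which is $k$-thin at $n_k$ with $A_{n_k}w_k(y)$ appreciable. Let $n_0=1$ and $w_0=1$, and suppose that $n_k$ and $w=w_k$ have been found.

Take $N=n_kV^c\prec t_{k+1}$ with $c<1$. By Proposition \ref{activity} c), $A_Lw(y)$ is appreciable for $n_k\leq L\leq N$. If $A_Lw(y)\geq\frac12A_Nw(y)$ for all $L\in[N,t_{k+1}]$, put $n=t_{k+1}$. Otherwise let $L_0$ be the first exception. By Proposition \ref{activity} b), $y$ is then active at some $n\in[N,L_0]$. In both cases $y$ is active at $n$, $n_k\prec n\leq t_{k+1}$, and
\begin{equation}\label{mass}
A_Lw(y)\text{ is appreciable for }n_k\leq L<n.
\end{equation}

Let $f_0$ be real and $n$-slow with appreciable oscillation on $O_n(y)$. If $L/n$ is appreciable and small enough, $A_L^2f_0$ has the same properties. Thus
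$$n(T-I)A_L^2f_0=(n/L)(T^L-I)A_Lf_0$$
is appreciable at $\psi^m(y)$ for some $m<n$. Put $f=\pm T^mA_L^2f_0$ and $g=n(Tf-f)$. Both functions are $n$-slow, and for the right sign $g(y)=2\sigma$ is positive and appreciable.

Fix a smooth $\chi:\R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[3/2,\infty)$. We set $n_{k+1}=n$ and $w_{k+1}=w\,\chi(g/\sigma)$. For some $L\asymp n$ with $L<n$, the function $g$ oscillates by at most $\sigma/2$ on every $O_L(z)$. Then $w_{k+1}=w$ on $O_L(y)$, so $A_nw_{k+1}(y)$ is appreciable by \eqref{mass}.

To check thinness, let $z\in M$ and let $B$ have appreciable radius $\eta$. Split $[0,n)$ into moderately many intervals of length at most $L$. If $w_{k+1}(\psi^m(z))\neq0$ for some $m$ in one of them, then $f(\psi^m(z))$ increases by at least $\sigma/(2n)$ at each step of that interval. The times in it with $\psi^m(z)\in B$ therefore lie in an interval of length $\Lambda'\eta n$, where $\Lambda'\geq1$ is moderate and independent of $B$ and $z$. This length exceeds $n_k$, so these times contribute at most $2\Lambda\Lambda'\eta^{k+1}n$ to $nA_n(w_{k+1}1_B)(z)$. Hence $w_{k+1}$ is $(k+1)$-thin at $n$.
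\end{proof}

\begin{remark}\label{chain}
By Proposition \ref{few}, every interval $[1,N]$ is a chain of a bounded number of intervals $[n,n']$, each of which satisfies $n'\leq nV$ or contains no active time of $y$. So a property of times holds at $N$ if it holds at $1$ and passes from $n$ to $n'$ in both of these situations.
\end{remark}

\begin{corollary}\label{recurrence}
Let $y,z\in M$.
\begin{enumerate}
\item[a)] If $f\geq0$ is moderate and $f(z)$ is appreciable, then $A_nf(z)$ is appreciable for every $n$.
\item[b)] If $\nu_{n,z}\approx\nu_{n,y}$, then $z$ is near $O_n(y)$.
\item[c)] If $y$ is not active in $[n,n']$, then every point of $O_{n'}(y)$ is near $O_n(y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part a) follows from Proposition \ref{activity} and Remark \ref{chain}. If $z$ is not near $O_n(y)$, there is a moderate $f\geq0$ with $f(z)=1$ which vanishes on $O_n(y)$. By a), $\nu_{m,z}(f)$ is appreciable for all $m$, whereas $\nu_{n,y}(f)=0$. This proves b). It also proves c), since $\nu_{n',z}\leq2\nu_{2n',y}$ for $z\in O_{n'}(y)$ and $\nu_{2n',y}\approx\nu_{n,y}$.
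\end{proof}

\section{Approximate eigenfunctions and fibrations}\label{fibrations}

We need Yomdin's quantitative Sard theorem (\cite{Yomdin}, \cite[Chapter 1]{YC}). For a real polynomial of degree less than $k$ on a ball of radius $\eta$ in $\R^d$, the values at the points where the gradient has norm at most $\gamma$ can be covered by $C(k,d)$ intervals of length $\gamma\eta$. By Taylor's formula this implies, for every fixed $k$:
\begin{enumerate}
\item[(Y)] If $g$ is real and moderate on a ball in $M$ of negligible radius $\eta$, its values at the points where $|dg|\leq\gamma$ are covered by $C$ intervals of length $\lesssim\gamma\eta+\eta^k$.
\end{enumerate}
The next proposition does not follow from the chain rule, because $\psi^m$ need not be moderate.

\begin{proposition}\label{critical}
Let $g,g'$ be real and moderate and let $0\leq m\leq NV^C$. Assume that $T^jg\approx g$ for $0\leq j<N$ and that $T^mg'\approx g$. If $dg(y)\approx0$, then $dg'(\psi^m(y))\approx0$.
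\end{proposition}

\begin{proof}
We first assume in addition that $A_N(|dg|^2)(y)\approx0$. Suppose that $dg'$ is appreciable at $y'=\psi^m(y)$. The function $W=T^{-m}A_N(|dg|^2)\geq0$ is moderate. Choose $\delta=V^{-c}$ such that $W(y')$, $\|T^mg'-g\|_0$, and all $\|T^jg-g\|_0$, $j<N$, are at most $\delta^2$.

Moving from $z_0=y'$ in the direction of the gradient of $g'$, we find for $0\leq t\leq\delta$ points $z_t$ with $g'(z_t)=g'(y')+t$ and $\dist(z_t,y')\lesssim\delta$. Define probability measures by $\nu_t(f)=T^{-m}A_Nf(z_t)$. On the support of $\nu_t$,
\begin{equation}\label{level}
|g-g'(y')-t|\leq2\delta^2.
\end{equation}
Since $W\geq0$, we have $|dW|^2\leq C\|W\|_2W$. Hence $\nu_t(|dg|^2)=W(z_t)\lesssim\delta^2$. So there is $\gamma\lesssim\delta$ with $\nu_t(\{|dg|\leq\gamma\})\geq1/2$ for all $t$.

Let $(\chi_\alpha)$ be a partition of unity subordinate to $O(\eta^{-d})$ balls of radius $\eta$, with $\|\chi_\alpha\|_s=O(\eta^{-s})$ for all $s$. Proposition \ref{windows} with a small $\varepsilon$ gives $\|T^{-m}A_N\chi_\alpha\|_1\leq C\delta^{-1/4}\eta^{-s}$, where $s$ does not depend on $\eta$. For $\eta=\delta^{1/(4s+4d)}$ it follows that
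$$\sum_\alpha|\nu_t(\chi_\alpha)-\nu_0(\chi_\alpha)|\lesssim\delta^{1/2}.$$
Let $E_\alpha$ be the set of $t\in[0,\delta]$ for which \eqref{level} and $|dg|\leq\gamma$ hold at some point of the support of $\chi_\alpha$. By (Y) with $\eta^k\leq\delta^2$, its measure is $\lesssim\delta\eta$. For each $t$ we have $\sum_{\alpha:\,t\in E_\alpha}\nu_t(\chi_\alpha)\geq1/2$. Replacing $\nu_t$ by $\nu_0$ and averaging over $t$ yields $1\lesssim\eta+\delta^{1/2}$, which is false.

It remains to show that $A_n(|dg|^2)(y)\approx0$ for all $n\leq N$. This is true for $n=1$. By the case just proved, with $g'=g$ and $n$ in place of $N$, it passes from $n$ to every $n'\in[n,\min\{N,nV\}]$. It passes across inactive intervals by Proposition \ref{activity} b). Now Remark \ref{chain} applies.
\end{proof}

\begin{definition}
A moderate $\varphi$ is an \emph{eigenfunction} with \emph{frequency} $\lambda\in\T\setminus\{0\}$ if $\|T\varphi-e(\lambda)\varphi\|_0\prec|\lambda|_\T$. Its \emph{scale} is that of $n=1/|\lambda|_\T$.

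Finitely many eigenfunctions $\varphi_j$ with frequencies $\lambda_j$ are \emph{independent} if the following holds for every scale $n$: whenever $a\neq0$ is a moderate integer vector supported on the indices of scale $n$, the number $n|\sum_ja_j\lambda_j|_\T$ is appreciable.
\end{definition}

An eigenfunction of scale $n$ is $n$-slow, and for all sufficiently small $c$
\begin{equation}\label{eigen}
T^m\varphi\approx e(m\lambda)\varphi\qquad(0\leq m\leq nV^c).
\end{equation}

\begin{proposition}\label{submersion}
Let $\varphi_1,\dots,\varphi_l$ be independent eigenfunctions which are appreciable at $z$. Then $\sum_j\xi_j\,d\arg\varphi_j(z)$ is appreciable for all $\xi\in\R^l$ with $\max_j|\xi_j|=1$. In particular, $l\leq d$.
\end{proposition}

\begin{proof}
Suppose that $\omega=\sum_j\xi_j\,d\arg\varphi_j$ is negligible at $z$. Omitting terms, we may assume that all $\xi_j$ are appreciable. Let $n$ be the smallest scale which occurs, and $J$ the set of indices of this scale. Let $N=nV^c$ with $c<1$ so small that \eqref{eigen} holds for all $j$ and that all other scales are $\succ N$. For $0\leq m\leq N$ the functions
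$$g_m=\frac1{2\pi}\operatorname{Im}\sum_j\frac{\xi_j\varphi_j}{e(m\lambda_j)\varphi_j(z)}$$
satisfy $T^mg_m\approx g_0$ and $dg_m\approx\omega$ at $\psi^m(z)$. As $g_0$ is $n$-slow, Proposition \ref{critical} applies with the time $\lceil n/V\rceil$. It shows that $\omega\approx0$ on $O_N(z)$.

By independence and Remark \ref{rules} iii), there is $H\succ1$ with $H^l\leq V^{c/4}$ such that $n|\sum_Ja_j\lambda_j|_\T\geq V^{-c/2}$ for $a\in\Z^J$ with $0<|a|\leq H$. By the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}, the points $(m\lambda_j)_{j\in J}$, $m<N$, have discrepancy $O(H^{-1}+H^lV^{-c/2})$, which is negligible.

Let $\alpha=(\arg\varphi_j)_{j\in J}$. We conclude that there is a negligible $\gamma$ with three properties: $\alpha(O_N(z))$ is $\gamma$-dense in $\T^J$; $|\omega|\leq\gamma$ on $O_N(z)$; and $\arg\varphi_j$ oscillates by at most $\gamma$ on $O_N(z)$ for $j\notin J$.

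Cover $O_N(z)$ by $O(\eta^{-d})$ balls $B$ of radius $\eta=\gamma^{1/(d+2)}$ centred in it. On each $B$ apply (Y) to $\sum_j\xi_j\arg\varphi_j$, formed with real branches of the arguments. It follows that $\alpha(B\cap O_N(z))$ lies, within a small ball of $\T^J$, in $C$ slabs $\{\sum_J\xi_jt_j\in I\}$ with $|I|\lesssim\gamma$. Thus the $\gamma$-neighbourhood of $\alpha(O_N(z))$ has measure $\lesssim\gamma\eta^{-d}=\eta^2$, a contradiction.
\end{proof}

Now let $y\in M$, and let $n_1\prec\dots\prec n_k$ represent its active scales. For each $i$ choose a maximal independent, possibly empty, family $\Phi_i$ of eigenfunctions of scale $n_i$ which are appreciable at $y$. Let $l_i$ be its cardinality and $\alpha_i=(\arg\varphi)_{\varphi\in\Phi_i}$.

\begin{proposition}\label{tower}
There are closed connected submanifolds $M=F_k\supseteq\dots\supseteq F_0=\{y\}$ such that for $1\leq i\leq k$ the following hold.
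\begin{enumerate}
\item[a)] Every point of $F_i$ is near $O_N(y)$, for every $N\succ n_i$.
\item[b)] $\alpha_i:F_i\to\T^{l_i}$ is a submersion, and $F_{i-1}$ is the component of $y$ in its fibre.
\end{enumerate}
In particular, $M$ is aspherical and $\pi_1(M)$ is poly-$\Z$.
\end{proposition}

\begin{proof}
For sufficiently large $N$ we have $\nu_{N,z}\approx\mu$ for all $z$. So Corollary \ref{recurrence} b) and c) show that $k\geq1$ and that a) holds for $F_k=M$.

Suppose that $F_i$ has been constructed and satisfies a). By \eqref{eigen} and a), an eigenfunction of scale $\succ n_i$ has negligible oscillation on $F_i$, and so has the modulus of one of scale $n_i$. Hence all members of $\Phi_i,\dots,\Phi_k$ are appreciable on $F_i$. Since $F_i$ is a component of a level set of $(\alpha_{i+1},\dots,\alpha_k)$, Proposition \ref{submersion} shows that $\alpha_i$ is a submersion on $F_i$. Define $F_{i-1}$ by b). Let $z\in F_{i-1}$ and write $n=n_i$.

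\emph{Every eigenfunction $\varphi$ of scale $n$ satisfies $\varphi(z)\approx\varphi(y)$.} We may assume that $\varphi(y)$ is appreciable. Let $\lambda_0$ be its frequency and $\lambda$ the vector of frequencies of $\Phi_i$. By maximality and independence of $\Phi_i$, we have $n|a_0\lambda_0+\langle a,\lambda\rangle|_\T\approx0$ for some moderate integer vector $(a_0,a)$ with $a_0\neq0$. By \eqref{eigen}, $a_0\arg\varphi+\langle a,\alpha_i\rangle$ has negligible oscillation on $O_{nV^c}(y)$ for small $c$, hence on $F_i$. So $a_0\arg\varphi$ has negligible oscillation on $F_{i-1}$. As $F_{i-1}$ is connected, so has $\arg\varphi$.

\emph{Every $n$-slow $f$ satisfies $f(z)\approx f(y)$.} Otherwise we may assume that $f$ is real, that $\delta=f(z)-f(y)>0$ is appreciable, and, by \eqref{transport}, that $T^mf$ is moderate for $|m|\leq N=nV$. Put $b(m)=T^mf(z)-T^mf(y)$.

Apply the pigeonhole argument of Proposition \ref{activity} c) to the pairs $(\psi^j(z),\psi^j(y))$. It gives $J\subseteq[0,N)$ with $|J|/N$ appreciable and $b(j-j')\geq\delta/2$ for $j,j'\in J$. With $\hat b(t)=\sum_{|m|<N}b(m)e(-mt)$ we get
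$$\frac\delta2|J|^2\leq\int_\T\hat b(t)\Big|\sum_{j\in J}e(jt)\Big|^2dt\leq|J|\sup|\hat b|.$$
So for some $t$ the moderate function $\varphi=N^{-1}\sum_{|m|<N}e(-mt)T^mf$ satisfies $\varphi(z)\not\approx\varphi(y)$. It is $n$-slow and $\|T\varphi-e(t)\varphi\|_0\lesssim1/N$, whence $|t|_\T\lesssim1/n$.

If $|t|_\T\asymp1/n$, then $\varphi$ is an eigenfunction of scale $n$, contrary to the previous step. If $|t|_\T\prec1/n$, then $\varphi$ has negligible oscillation on $O_{nV^c}(y)$ for small $c$, contrary to a). This proves the assertion.

If $n\asymp1$, it follows that $z\approx y$. Let $n\succ1$. Then $\nu_{L,z}\approx\nu_{L,y}$, and in particular $\mathfrak d(\nu_{L,z},\nu_{L,y})\leq L/n$, for all $L\asymp n$. By Remark \ref{rules} iii) this inequality holds for some $L\prec n$, so $z$ is near $O_L(y)$ by Corollary \ref{recurrence} b). Part c) of that corollary gives a) for $F_{i-1}$ if $i\geq2$, and $z\approx y$ if $i=1$.

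By Proposition \ref{submersion} and the implicit function theorem, each $F_i$ is the graph of a moderate map in every ball of a certain appreciable radius centred on it. Since $F_0$ has negligible diameter, it is a point. Finally, the $\alpha_i$ are fibre bundles by Ehresmann's theorem, and their homotopy sequences give the last assertion.
\end{proof}

\section{Rotation numbers}\label{rotation}

In this section $M'\to M$ is a fixed finite connected covering, and $\Psi:M'\to M'$ is a fixed lift of a power $\psi^\beta$, $\beta\geq1$. Functions on $M$ are regarded as functions on $M'$.

For every $x\in M'$ we choose data $n_i,\Phi_i,\alpha_i,F_i$ as in Proposition \ref{tower} for its image in $M$, and we call the $n_i$ the active scales of $x$. We put $n_{k+1}=\infty$. Let $F_i(x)$ be the component of $x$ in the preimage of $F_i$, and let $P_i$ be the map whose components are the members of $\Phi_{i+1},\dots,\Phi_k$.

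\begin{remark}\label{tubes}
i) The set $F_i(x)$ is covered by moderately many of the balls from the end of the preceding proof. Hence it has a tubular neighbourhood $U_i$ of appreciable radius with the following properties.
\begin{itemize}
\item The members of all $\Phi_j$, $j\geq i$, are appreciable on $U_i$.
\item A point $z\in U_i$ is near $F_i(x)$ if and only if $P_i(z)\approx P_i(x)$.
\item Any two points are joined in $U_i$ by a path of moderate length, and $\pi_1(U_i)$ is generated by loops of moderate length.
\end{itemize}

ii) Let $n_{i+1}\succ1$. For moderate $j$ we have $P_i\circ\Psi^j\approx P_i$. By connectedness, $\Psi^j(F_i(x))$ is therefore either disjoint from $U_i$ or consists of points near $F_i(x)$.

Let $q\geq1$ be minimal with $\Psi^q(x)\in U_i$. By the pigeonhole principle $q$ is moderate, since the maps $\Psi^{-j}$, $0\leq j\leq V$, have a common moderate Lipschitz constant. Moreover, $\Psi^{ql}(x)$ is near $F_i(x)$ whenever $0\leq ql\prec n_{i+1}$. Indeed, $P_i\approx P_i(x)$ at all these points. So each of them which lies in $U_i$ is near $F_i(x)$, and then the next one lies in $U_i$.
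\end{remark}

\begin{proposition}\label{cocycle}
Let $\theta:M'\to\T$ be moderate and not null-homotopic, and let $u$ be real and moderate with $\theta\circ\Psi=\theta+u$. Let $\rho$ be the integral of $u$ with respect to a $\Psi$-invariant probability measure.
\begin{enumerate}
\item[a)] $\rho\neq0$.
\item[b)] If $M'=M$, $\Psi=\psi$, and $|\rho|\leq1/2$, there is a moderate real function $H$ such that $e(\theta+H)$ is an eigenfunction with frequency $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S_m=\sum_{j<m}u\circ\Psi^j$. For $x\in M'$ let $i\geq1$ be minimal such that $\theta$ is not null-homotopic on $F_i(x)$, and put $\tau(x)=n_i$. Then $\theta$ has a moderate real branch on $U_{i-1}$.

\textbf{Claim 1.} \emph{If $m\leq\tau(\Psi^m(z))V^C$ and $z'\approx z$, then $S_m(z')-S_m(z)$ is moderate.}

Use the data of $x=\Psi^m(z)$, and let $\gamma$ be a shortest path from $z$ to $z'$. The components of $P_{i-1}$ are $n_i$-slow. By \eqref{transport}, $P_{i-1}\approx P_{i-1}(x)$ on $\Psi^m(\gamma)$, so this path cannot leave $U_{i-1}$. Hence
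$$S_m(z')-S_m(z)=\int_{\Psi^m(\gamma)}d\theta-\int_\gamma d\theta$$
is moderate.

Suppose that the hypothesis of Claim 1 holds for all $z$ in a set $X$. By Remark \ref{rules} ii) and iii), $S_m$ then has moderate oscillation on all balls of some appreciable radius centred in $X$. Moderately many of these cover $X$. Therefore $S_m$ has moderate oscillation on $X$ if $X=M'$. The same is true if $X$ is a segment of a $\Psi$-orbit, because $|S_m\circ\Psi-S_m|\leq2\|u\|_0$.

\textbf{Claim 2.} \emph{For every $x$ there is $m\leq\tau(x)V$ such that $S_m(x)$ is not moderate.}

The homomorphism $\theta_*:\pi_1(F_i(x))\to\Z$ is not zero. It vanishes on $\pi_1(F_{i-1}(x))$, which is the kernel of $(\alpha_i)_*$. Evaluating on loops of moderate length and using Cramer's rule, we find moderate $D\in\N$ and $b\in\Z^{l_i}\setminus\{0\}$ with $D\theta_*=\langle b,(\alpha_i)_*\rangle$. Thus
$$D\theta=\langle b,\alpha_i\rangle+h\quad\text{on }U_i$$
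with $h$ real and moderate.

Let $q$ be as in Remark \ref{tubes} ii) and let $\lambda$ be the vector of frequencies of $\Phi_i$. For small $c$ the points $x_l=\Psi^{ql}(x)$, $ql\leq n_iV^c$, lie in a tube of negligible radius around $F_i(x)$. On this connected set, \eqref{eigen} gives $DS_q-h\circ\Psi^q+h\approx\kappa$ for a real constant $\kappa\equiv q\beta\langle b,\lambda\rangle$ modulo $1$. So the numbers
$$E_l=DS_{ql}(x)-h(x_l)+h(x)-l\kappa$$
start at $0$ and have negligible increments. By \eqref{eigen} they are also negligible modulo $1$. Hence all $E_l$ are negligible. As $n_i|\kappa|$ is appreciable by independence, the largest $l$ gives the claim.

Let $N\in\N\cup\{\infty\}$ be maximal such that $\|S_m\|_0\leq V$ for all $m\leq N$.

\textbf{Claim 3.} \emph{$N$ is finite, and $N\lesssim\tau(x)V^2$ for every $x$.}

Otherwise choose, among all $x$ with $\tau(x)V^2\prec N$, one with the largest number of active scales $\gtrsim\tau(x)$. Let $x'=\Psi^a(x)$ with $0\leq a\leq\tau(x)V^3$. By Proposition \ref{activity} a), $x'$ is active at all these scales. So $\tau(x')\prec\tau(x)$ would contradict the choice of $x$.

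Take $m$ from Claim 2. We have just shown that Claim 1 applies on $\{\Psi^a(x);\,0\leq a\leq Vm\}$. Hence $S_m$ has moderate oscillation $\Lambda$ there, and
$$|S_{Vm}(x)|\geq V(|S_m(x)|-\Lambda)>V.$$
Since $Vm\leq N$, this is a contradiction.

By Claims 1 and 3, $S_m$ has moderate oscillation on $M'$ for $m\leq NV^C$. Its integral is $m\rho$, so
\begin{equation}\label{linear}
\|S_m-m\rho\|_0\lesssim1\qquad(m\leq NV^C).
\end{equation}
Taking $m=N+1$ gives $4N|\rho|\geq V$, which proves a).

For b), let $n=\lceil1/(V^3|\rho|)\rceil$. By Claim 3, either $n=1$ or $n\prec\tau(x)$ for all $x$. Let $L$ be the least multiple of $n$ with $L\geq V/|\rho|$, and put $H=L^{-1}\sum_{m<L}(S_m-m\rho)$. By \eqref{linear}, $\|H\|_0$ is moderate, and $u+TH-H=S_L/L$ differs from $\rho$ by $\lesssim|\rho|/V$.

It remains to see that $d\theta+dH=L^{-1}\sum_{m<L}(\psi^m)^*d\theta$ is moderate. For this it suffices to show, for all $z\in M$ and $0\leq a<L$, that
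\begin{equation}\label{form}
\frac1n\sum_{m=a}^{a+n-1}(\psi^m)^*d\theta
\end{equation}
and each of its derivatives are moderate at $z$. As $a\leq nV^5$, this is clear if $n=1$.

Otherwise use the data of $x=\psi^a(z)$, and let $q$ belong to $U_{i-1}$ as in Remark \ref{tubes} ii). By that remark, for a sufficiently thin tube $U$ of appreciable radius around $F_{i-1}(x)$, the sets $\psi^j(U)$, $0\leq j<q$, are disjoint. Their union contains a neighbourhood of $O_n(x)$ of appreciable radius. The map $\theta$ has a moderate real branch on each of them, since $\theta\circ\psi^j=\theta+S_j$. Cutting these branches off, we get a moderate $f$ on $M$ with $df=d\theta$ in a neighbourhood of $O_n(x)$. In a neighbourhood of $z$, the form \eqref{form} then equals the moderate form $d(T^aA_nf)$.
\end{proof}

\section{A characterization of tori}\label{characterization}

We first determine the homotopy type of $M$. In the next proposition and its proof all objects are fixed.

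\begin{proposition}\label{homotopy}
There are a smooth homotopy equivalence $p:M\to\T^d$ and a smooth $U:M\to\R^d$ with $p\circ\psi=p+U$. The vector $\rho=\int U\,d\mu$ is irrational.
\end{proposition}

\begin{proof}
By Proposition \ref{tower}, $\pi=\pi_1(M)$ is poly-$\Z$. So the first Betti numbers of its subgroups are bounded. Among the subgroups of finite index choose one, $\Gamma$, with maximal first Betti number $b$. We may take it normal. Let $M'$ be the corresponding covering.

Some power of $\psi$ lifts to a diffeomorphism $\Psi$ of $M'$, and $\|D\Psi^n\|=O(|n|^\varepsilon)$ for all $\varepsilon$. By Kronecker's theorem, an invertible integer matrix whose powers grow so slowly has finite order. Passing to a power, we may thus assume that $\Psi$ acts trivially on $H^1(M';\Z)$, and also that it commutes with the deck transformations.

Let the components of $p:M'\to\T^b$ represent a basis of $H^1(M';\Z)$. Write $p\circ\Psi=p+U$, and let $\rho$ be the mean of $U$ for an invariant probability measure. The bound on $D\Psi^n$ gives
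\begin{equation}\label{deviation}
\sum_{j<n}U\circ\Psi^j=n\rho+O(n^\varepsilon).
\end{equation}
If $\langle a,\rho\rangle\in\Z$ with $a\in\Z^b\setminus\{0\}$, then $\theta=\langle a,p\rangle$ and $u=\langle a,U-\rho\rangle$ contradict Proposition \ref{cocycle} a). So $\rho$ is irrational, i.e.\ the homomorphism $H^1(M';\Z)\to\T$, $a\mapsto\langle a,\rho\rangle$, is injective. By \eqref{deviation} it is preserved by every diffeomorphism commuting with $\Psi$. Therefore
\begin{equation}\label{commute}
\text{diffeomorphisms commuting with $\Psi$ act trivially on $H^1(M';\Z)$.}
\end{equation}

Let $K$ be the kernel of $p_*:\Gamma\to\Z^b$. We show that $K$ is trivial. A lift $\hat\Psi$ of $\Psi$ to the universal covering induces an automorphism of $\Gamma$. Let $G=\Gamma\rtimes\langle t\rangle$ be the corresponding semidirect product with $\Z$, so that $G/K=\Z^b\times\Z$.

Fix a base point $o$, choose $\gamma_n\in\Gamma$ with $\gamma_no$ at bounded distance from $\hat\Psi^n(o)$, and set $g_n=\gamma_n^{-1}t^n$. For each $\gamma\in\Gamma$ the element $g_n\gamma g_n^{-1}$ has word length $O(n^\varepsilon)$, because $\dist(\hat\Psi^n(\gamma o),\hat\Psi^n(o))=O(n^\varepsilon)$. By \eqref{deviation}, the image of $g_n$ in $G/K$ is $n(-\rho,1)+O(n^\varepsilon)$.

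\textbf{Auxiliary Claim.} \emph{If a homomorphism $\ell$ on $G$ takes $O(N^{1/2})$ values on $g_1,\dots,g_N$, then the image of $\ker\ell$ in $G/K$ has finite index.}

Otherwise some non-zero integer functional on $G/K$ vanishes on this image, so its value at $g_n$ is determined by $\ell(g_n)$. This value is $\kappa n+O(n^\varepsilon)$, where $\kappa\neq0$ as $\rho$ is irrational. It thus takes at least $cN^{1-\varepsilon}$ values for $n\leq N$, which proves the claim.

Let $E=K/K_1$ be the largest torsion-free abelian quotient of $K$, and $m$ its rank. The group $G$ acts on $E\cong\Z^m$ through $G/K$. Consider an element of $K$ of word length $L$ in $\Gamma$. By sorting letters, it is a product of $O(L^2)$ conjugates of elements from a fixed finite subset of $K$, where the conjugating elements have images of norm $O(L)$ in $\Z^b$. So its class in $E$ has norm at most $e^{CL}$. Hence $g_n$ acts on $E$ with norm at most $\exp(Cn^\varepsilon)$.

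Let $\chi_1,\dots,\chi_m$ be the joint eigenvalues of the action, and $\ell=(\log|\chi_j|)_j:G\to\R^m$. The coordinates of $\ell$ add up to zero, so $\ell(g_n)=O(n^\varepsilon)$. The group $\ell(G)$ is discrete, since only finitely many monic integer polynomials of degree $m$ have all their roots in a given disc. By the claim, $\ell$ vanishes on a subgroup of finite index, so $\ell=0$. Thus all eigenvalues are roots of unity, and $Q=\Gamma/K_1$ is virtually nilpotent.

In particular, $Q$ has polynomial growth. So $g_1,\dots,g_N$ induce only $O(N^{1/2})$ automorphisms of $Q$. Applying the claim to $G\to\operatorname{Aut}(Q)$, we find that the centre of $Q$ maps onto a subgroup of finite index in $\Z^b$. Together with $E$ it generates an abelian subgroup of finite index in $Q$, of rank $b+m$. The maximality of $b$ forces $m=0$. But $K$ is poly-$\Z$, and a non-trivial poly-$\Z$ group maps onto $\Z$. So $K$ is trivial.

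Thus $\Gamma\cong\Z^b$. By \eqref{commute}, applied to the deck transformations, $\Gamma$ is central in $\pi$. By Schur's theorem the commutator subgroup of $\pi$ is finite, hence trivial. As $M$ is aspherical, $\pi\cong\Z^d$. We may therefore take $M'=M$, and then $p$ is a homotopy equivalence. By \eqref{commute}, $\psi$ acts trivially on $H^1(M;\Z)$, so we may also take $\Psi=\psi$.
\end{proof}

We call $\rho\in\T^d$ the \emph{rotation vector} of $\psi$. It is determined by $\psi$ up to the action of $GL(d,\Z)$. We are now in a position to prove the main result.

\begin{theorem}\label{main}
Let $M$ be a closed connected manifold of dimension $d\geq1$, and let $\psi:M\to M$ be smooth and surjective. Assume that $C_\psi$ is mean ergodic on $C^\infty(M)$ and that every smooth $\psi$-invariant function is constant. Then the following hold.
\begin{enumerate}
\item[a)] $\psi$ is a minimal, uniquely ergodic diffeomorphism.
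\item[b)] $M$ is diffeomorphic to $\T^d$.
\item[c)] The rotation vector $\rho$ is irrational, and there are diffeomorphisms $h_j:M\to\T^d$, homotopic to $p$, with $h_j\circ\psi\circ h_j^{-1}\to R_\rho$ in the $C^\infty$-topology.
\end{enumerate}
\end{theorem}

\begin{proof}
Limits of Ces\`aro means are invariant, so the general assumption is satisfied. Corollary \ref{recurrence} a), with fixed $f$ and sufficiently large $n$, shows that $\mu$ has full support. Together with Proposition \ref{windows} this gives a).

Let $p,U,\rho$ be as in Proposition \ref{homotopy}. For every moderate $a\in\Z^d\setminus\{0\}$, Proposition \ref{cocycle} b) provides an eigenfunction $\varphi_a=e(\langle a,p\rangle+H_a)$ with frequency $\langle a,\rho\rangle$. We call its scale the scale of $a$.

Vectors with pairwise different scales $\succ1$ are linearly independent. Otherwise Cramer's rule would give a relation with moderate integer coefficients, and in the resulting relation between the frequencies the term of smallest scale could not cancel. So at most $d+1$ scales occur.

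We start with the standard basis $a_1,\dots,a_d$. If $\varphi_{a_1},\dots,\varphi_{a_d}$ are not independent, then some non-trivial moderate integer combination of the $a_j$ of one scale has a larger scale. We exchange it for one of the $a_j$ which occur in it. After at most $d^2$ such steps we have linearly independent moderate vectors $a_1,\dots,a_d$ whose eigenfunctions are independent.

Let $B$ be the matrix with rows $a_j$, let $H=(H_{a_j})_j$, and define
$$h=p+B^{-1}H:M\to\T^d.$$
Then $h$ is moderate and $Bh=(\arg\varphi_{a_j})_j$. By Proposition \ref{submersion}, $dh$ is invertible at every point, with inverse of moderate norm. So $h$ is a covering map. Being homotopic to $p$, it is a diffeomorphism, and $h^{-1}$ is moderate. This proves b).

Finally, $h\circ\psi=h+U'$, where $U'=U+B^{-1}(TH-H)$ has mean $\rho$. Since the $\varphi_{a_j}$ are eigenfunctions, $BU'$ is almost constant modulo $\Z^d$, with negligible error. As $M$ is connected, $U'\approx\rho$. Hence $h\circ\psi\circ h^{-1}-R_\rho$ is moderate and $\approx0$, so all its $C^r$-norms are negligible. Evaluating $h$ along a suitable sequence of values of $V$ gives c).
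\end{proof}

Constant maps show that surjectivity cannot be omitted.

\begin{corollary}\label{tori}
For a closed connected manifold $M$ of dimension $d\geq1$ the following are equivalent.
\begin{enumerate}
\item[i)] There is a smooth $\psi:M\to M$ with a dense orbit such that $C_\psi$ is mean ergodic on $C^\infty(M)$.
\item[ii)] There is a diffeomorphism of $M$ for which the averages $A_nf$ of every smooth function converge in $C^\infty(M)$ to a constant.
\item[iii)] $M$ is diffeomorphic to $\T^d$.
\end{enumerate}
\end{corollary}

\begin{proof}
A continuous self-map of $M$ with a dense orbit is surjective, and its invariant continuous functions are constant. So i) implies ii), and ii) implies iii), by Theorem \ref{main}. Irrational translations show that iii) implies i).
\end{proof}

\section{Power boundedness of mean ergodic composition operators}\label{power}

The asymptotic conventions are no longer in force. We first describe one step in the construction of the examples, writing $A_n^\phi$ for the Ces\`aro means of $C_\phi$. It is important that the loss of derivatives in b) below does not depend on $j$.

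\begin{proposition}\label{step}
Let $\rho\in\T^d$ be irrational and not Diophantine, and let $j\in\N$. There are $C$ and arbitrarily large numbers $\kappa$ with the following property. For some diffeomorphism $g$ of $\T^d$ isotopic to the identity and some integer $N\geq\kappa$, the map $\phi=g\circ R_\rho\circ g^{-1}$ satisfies, for all $r\leq j$ and all smooth $f$,
\begin{enumerate}
\item[a)] $\|f\circ\phi^n-f\circ R_\rho^n\|_r\leq C\kappa^{-1}\|f\|_{r+1}$ for $|n|\leq N$,
\item[b)] $\|A_n^\phi f-\int f\,dx\|_r\leq C\kappa^{-1}\|f\|_{3r+d+3}$ for $n\geq N$,
\item[c)] $\sup_{n\in\N}\|D^2\phi^n\|_0\geq\kappa^{1/2}/C$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0<c<1$ let $k$ be a shortest non-zero integer vector with $\omega:=|\langle k,\rho\rangle|_\T\leq c|k|^{-4j-4}$, and put $\kappa=|k|$. Since $\rho$ is irrational, $\kappa\to\infty$ as $c\to0$. Let $\omega'=c\kappa^{-2j-2}$. By the choice of $k$,
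\begin{equation}\label{divisors}
|\langle a,\rho\rangle|_\T\geq\omega'\quad\text{for }0<|a|\leq\kappa^{1/2},\qquad\omega\leq\kappa^{-2j-2}\omega'.
\end{equation}
Choose a unit vector $v$ and set
$$N=\lceil\kappa^{j+1}/\omega'\rceil,\qquad g(x)=x+\kappa^{-3/2}\sin(2\pi\langle k,x\rangle)v.$$
For large $\kappa$ this is a diffeomorphism, and the derivatives of order $l\geq1$ of $g^{\pm1}$ are $O(\kappa^{l-1})$. With $y=g^{-1}(x)$,
\begin{equation}\label{displacement}
\phi^n(x)-R_\rho^n(x)=\kappa^{-3/2}\big(\sin(2\pi\langle k,y+n\rho\rangle)-\sin(2\pi\langle k,y\rangle)\big)v.
\end{equation}
The derivatives of order $l\geq0$ of this expression are $O(\kappa^{l-3/2}\min\{1,|n|\omega\})$. Hence, for all $n$,
\begin{equation}\label{compose}
\|f\circ\phi^n\|_r\leq C\kappa^r\|f\|_r,\qquad\|f\circ\phi^n-f\circ R_\rho^n\|_r\leq C\kappa^r|n|\omega\|f\|_{r+1}.
\end{equation}
As $N\omega\leq2\kappa^{-j-1}$, we obtain a). Next choose $n$ with $|n\langle k,\rho\rangle|_\T\geq1/4$. Along lines parallel to $k$, the expression \eqref{displacement} has period $1/\kappa$ and oscillation at least $\kappa^{-3/2}$. This gives c).

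For b), let $\|f\|_{3r+d+3}\leq1$. Write $f=\int f\,dx+f_1+f_2$, where $f_1$ consists of the Fourier modes with $0<|a|\leq\kappa^{1/2}$. Then $\|f_2\|_r\leq C\kappa^{-r-1}$, so $\|A_n^\phi f_2\|_r\leq C/\kappa$. By \eqref{divisors}, $f_1=w\circ R_\rho-w$ with $\|w\|_{r+1}\leq C/\omega'$. Writing $f_1=(w\circ\phi-w)+(w\circ R_\rho-w\circ\phi)$ and using \eqref{compose}, we get for $n\geq N$
$$\|A_n^\phi f_1\|_r\leq\frac{C\kappa^r}{n\omega'}+\frac{C\kappa^{2r}\omega}{\omega'}\leq\frac C\kappa.$$
This proves b).
\end{proof}

\begin{theorem}\label{dichotomy}
For an irrational $\rho\in\T^d$ the following are equivalent.
\begin{enumerate}
\item[i)] $\rho$ is Diophantine.
\item[ii)] Every $\psi$ as in Theorem \ref{main} with rotation vector $\rho$ is smoothly conjugate to $R_\rho$.
\item[iii)] For every $\psi$ as in Theorem \ref{main} with rotation vector $\rho$, the operator $C_\psi$ is power bounded on $C^\infty(M)$.
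\end{enumerate}
\end{theorem}

\begin{proof}
Assume i). We use the local conjugacy theorem of Arnold and Moser in the form of \cite[Annexe, 2.2]{Herman}: every $\phi$ sufficiently $C^\infty$-close to $R_\rho$ equals $R_\lambda\circ g\circ R_\rho\circ g^{-1}$, where $\lambda$ is small and $g$ is a smooth diffeomorphism close to the identity. By Theorem \ref{main} c), this applies to $\phi=h_j\circ\psi\circ h_j^{-1}$ for large $j$. The map $g^{-1}\circ\phi\circ g$ moves each point by $\rho+\lambda$, up to an error of at most $|\lambda|/2$. Its mean displacement is $\rho$, so $\lambda=0$ and ii) holds. Clearly ii) implies iii).

Now let $\rho$ not be Diophantine. Starting from $G_0=\mathrm{id}$, we define $G_j=G_{j-1}\circ g_j$ and $\psi_j=G_j\circ R_\rho\circ G_j^{-1}$, with $g_j$ and $N_j$ from Proposition \ref{step}. Conjugation by $G_{j-1}$ only changes the constants in that proposition. Taking $\kappa$ large enough at each stage, we obtain increasing $N_j$, probability measures $\mu_j$, and times $m_j\leq N_{j+1}$ such that $\psi_j^{m_j}$ has $C^2$-norm at least $j$ and, for $r\leq j$,
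\begin{align*}
\|f\circ\psi_j^n-f\circ\psi_{j-1}^n\|_r&\leq2^{-j}\|f\|_{r+1}&&(|n|\leq N_j),\\
\|A_n^{\psi_j}f-\mu_j(f)\|_r&\leq2^{-j}\|f\|_{3r+d+3}&&(n\geq N_j).
\end{align*}

By the first inequality, $(\psi_j)_j$ converges to a smooth diffeomorphism $\psi$, and
$$\|f\circ\psi^n-f\circ\psi_j^n\|_r\leq2^{-j}\|f\|_{r+1}\qquad(r\leq j,\ |n|\leq N_{j+1}).$$
So $(\psi^{m_j})_j$ is unbounded in $C^2$, and $C_\psi$ is not power bounded. On the other hand,
$$\|A_n^\psi f-\mu_j(f)\|_r\leq2^{1-j}\|f\|_{3r+d+3}\qquad(r\leq j,\ N_j\leq n\leq N_{j+1}).$$
Comparing the estimates for $j$ and $j+1$ at $n=N_{j+1}$ shows that $(\mu_j(f))_j$ converges. Hence $(A_n^\psi f)_n$ converges in $C^\infty(\T^d)$ to a constant. The invariant measures of the $\psi_j$ converge weakly to that of $\psi$, so $\psi$ has rotation vector $\rho$. Thus iii) fails.
\end{proof}

We end by returning to open subsets of $\R^d$, the setting of \cite{Kalmes}.

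\begin{corollary}\label{open sets}
For every $d\geq2$ there are a connected open set $X\subseteq\R^d$ and a diffeomorphism $\psi$ of $X$ such that $C_\psi$ is not power bounded on $C^\infty(X)$, although its Ces\`aro means converge uniformly on bounded sets.
\end{corollary}

\begin{proof}
Take $X$ diffeomorphic to $\T^{d-1}\times\R$ and $\psi=\psi_0\times\mathrm{id}$, where $\psi_0$ is an example on $\T^{d-1}$ from the preceding proof. The last estimate of that proof applies to all derivatives with respect to the second variable, locally uniformly in that variable.
\end{proof}

\end{document}
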